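# The optimal decay of Wannier functions in every dimension, with and without time-reversal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornean and Monaco constructed exponentially localized, time-reversal symmetric Wannier bases in dimension three when the $\mathbb Z_2$ invariants vanish. We determine the best possible decay of such bases in every dimension $d$ and every rank, whether or not there is a topological obstruction. Without an obstruction, we construct a basis that decays as fast as the band projection. With an obstruction, the optimal decay is exactly $|n|^{-(d+\nu)/2}$, where $\nu$ is a topological integer. In particular, every three-dimensional $\mathbb Z_2$ topological insulator has a Wannier basis of Kramers pairs with decay $|n|^{-3}$, hence with finite spread, and this exponent is optimal.

## 1. Introduction

### 1.1 Setting

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Let $P(k)$, $k\in\mathbb T^d$, be a norm-continuous family of orthogonal projections of rank $m\ge1$ on a separable Hilbert space $\mathcal H$. There are three symmetry classes.

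In class A no symmetry is imposed. In classes AI (bosonic) and AII (fermionic) there is an antiunitary $\theta$, with $\theta^2=1$ and $\theta^2=-1$ respectively, such that $\theta P(k)=P(-k)\theta$. We then fix an antiunitary $\vartheta$ on $\mathbb C^m$ whose square has the same sign.

A *frame* is a measurable family $\Phi(k):\mathbb C^m\to\mathcal H$ with $\Phi^*\Phi=1$ and $\Phi\Phi^*=P$ almost everywhere. It is *symmetric* if $\theta\Phi(k)=\Phi(-k)\vartheta$. In class A the word "symmetric" is to be ignored.

Write $\Phi(k)=\sum_{n\in\mathbb Z^d}\Phi_ne^{in\cdot k}$. The columns of $\Phi_n$ are the restrictions of the $m$ Wannier functions to the $n$-th unit cell. Symmetry means $\theta\Phi_n=\Phi_n\vartheta$: the Wannier functions are real in class AI and form Kramers pairs in class AII.

### 1.2 The best previous results

*Existence.* For $d\le3$, a continuous symmetric frame always exists in class AI. In class AII it exists exactly when the $\mathbb Z_2$ invariants vanish. There is one invariant for $d=2$ and there are four for $d=3$ [FMP, CMT, CM]. For analytic $P$, the construction of Cornean and Monaco [CM] gives Wannier functions with some positive exponential decay rate.

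*The exponential rate.* Nenciu [N] reached the full analyticity strip of $P$ for $m=1$. For higher rank there are existence results based on the Oka–Grauert principle, without symmetry of the frame [Pa, K, AK]. A construction with the optimal rate is posed as an open problem in [CM, §6], and the same limitation is noted in [CMM].

*The obstructed case.* The sharp results I know of concern class A with $d\le3$ and $c_1\neq0$.

- Monaco, Panati, Pisante and Teufel [MPPT] showed that moments of order $a$ can be finite exactly when $a<2$.
- For $d=2$, the optimal decay $|n|^{-2}$ predicted by Thouless was obtained in [LDLK, BTY1].
- For $d=3$, Becker, Tao and Yang obtained $|n|^{-7/3}$ [BTY1] and then the optimal $|n|^{-5/2}$ [BTY2].

Question 2 of [BTY1] asks for the optimal exponent for a general bundle.

### 1.3 New results

For $0\le q\le d$ put
$$Y_q=\{k\in\mathbb T^d:\ k_i=\pm\pi/2\text{ for at least }d-q\text{ indices }i\}.$$
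These are the skeleta of a cell decomposition of $Y_d=\mathbb T^d$. For $q<d$, the map $k\mapsto-k$ permutes the cells of $Y_q$ freely. Define
$$\nu=\min\{q:\ P\text{ has no continuous symmetric frame on }Y_q\},$$
with $\nu=\infty$ if there is such a frame on $\mathbb T^d$. Clearly $\nu\ge1$.

**Theorem 1 (obstructed case).** Let $P$ be smooth, with any $d$, $m$ and symmetry class. Suppose $\nu<\infty$.

(a) There is a symmetric frame with
$$\|\Phi_n\|\le C(1+|n|)^{-(d+\nu)/2}.$$

(b) There is $c=c(P)>0$ such that every symmetric frame satisfies
$$\sum_{|n|>R}\|\Phi_n\|^2\ge cR^{-\nu}\qquad\text{for all }R\ge1 .$$

Thus no symmetric frame has $\|\Phi_n\|=o(|n|^{-(d+\nu)/2})$. Moreover, a symmetric frame with $\sum|n|^a\|\Phi_n\|^2<\infty$ exists if and only if $a<\nu$.

**Theorem 2 (the value of $\nu$).** Let $P$ be smooth with $\nu<\infty$.

(a) In classes AI and AII, and in class A if $c_1=0$, we have $\nu\ge\min(d,4)$. In these cases $\nu=d$ whenever $d\le4$.

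(b) Suppose $2m\ge d$. Let $j$ be the least dimension of a coordinate subtorus $\mathbb T^I=\{k: k_i=0\text{ for }i\notin I\}$ on which $P$ has no continuous symmetric frame. Then
$$\nu=j=2\min\{l\ge1:c_l\ne0\}\quad\text{in class A},$$
$$\nu=\min\big(d,\,4\lceil j/4\rceil\big)\quad\text{in classes AI and AII}.$$

Since $c_l\ne0$ implies $\nu\le2l$, and complex bundles over graphs are trivial, we obtain the following values for every rank.

| System | $\nu$ | Optimal exponent |
|---|---|---|
| A, $c_1\ne0$, any $d\ge2$ | 2 | $d/2+1$ |
| A, $c_1=0$, $c_2\ne0$, any $d\ge4$ | 4 | $d/2+2$ |
| AII, $d=2$, nonzero $\mathbb Z_2$ invariant | 2 | 2 |
| AII, $d=3$, any nonzero weak or strong invariant | 3 | 3 |
| AI or AII, $d=4$, obstructed | 4 | 4 |

The cases $d=2,3$ of the first row are the exponents of [LDLK, BTY1, BTY2]. The dichotomy of [MPPT] says that a finite second moment forces trivial topology. The table shows that its $\mathbb Z_2$ analogue is true for $d=2$ and **false for $d=3$**.

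A *weight* is a function $w:\mathbb Z^d\to[1,\infty)$ with $w(0)=1$, $w(-n)=w(n)$ and $w(n+n')\le w(n)w(n')$. An example is $e^{a|n|}(1+|n|)^b$ with $a,b\ge0$.

**Theorem 3 (unobstructed case).** Suppose $\nu=\infty$, with any $d$, $m$ and symmetry class.

(a) Let $\Omega=-\Omega\subset\mathbb R^d$ be open, convex and nonempty. If $P$ extends holomorphically to $\{\operatorname{Im}k\in\Omega\}$, then so does some symmetric frame.

(b) If $w$ is a weight and $\sum w(n)\|P_n\|<\infty$, then some symmetric frame satisfies $\sum w(n)\|\Phi_n\|<\infty$.

The frame is constructed from any continuous symmetric frame by explicit Fourier multipliers, power series and contraction iterations.

Both parts are optimal, because $P=\Phi\Phi^*$. Part (a), applied to the frame of [CM], solves the open problem mentioned above. Part (b) shows that nothing is lost even at the endpoint rate.

Finally, we determine the supremum in Question 2 of [BTY1] for all closed manifolds.

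**Theorem 4.** Let $E$ be a nontrivial smooth Hermitian bundle over a closed $d$-manifold. Let $\nu$ be the least $q$ such that $E$ is nontrivial over the $q$-skeleton of a smooth triangulation. Then $E$ has a measurable orthonormal frame $\Phi$ with $\widehat{\chi\Phi}(\xi)=O(|\xi|^{-\alpha})$ for every $\alpha<(d+\nu)/2$, in every chart and local trivialization and for every smooth cutoff $\chi$. No frame has this property for any $\alpha>(d+\nu)/2$.

I do not decide whether the endpoint is attained in Theorem 4.

*Sources of the methods.* Generic skeleta and dual skeleta come from the theory of Sobolev maps [W, HL]. Choosing signs to make Fourier transforms small by discrepancy theory goes back to Spencer [S]. Section 6 adapts Cartan's matrix lemma to convex tubes, in the spirit of Bost [B], and combines it with a Wiener–Hopf factorization.

## 2. Two tools

In Sections 2–5, $P$ is smooth. Constants may depend on $P$.

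**Orthonormalization.** If $u(k):\mathbb C^m\to\mathcal H$ and $P(k)u(k)$ is injective, then
$$\mathcal L(u)=Pu\,(u^*Pu)^{-1/2}$$
is a frame. It is symmetric if $u$ is. The symmetrization
$$\mathcal Su(k)=\tfrac12\big(u(k)+\theta^{-1}u(-k)\vartheta\big)$$
is symmetric, and it does not increase the uniform distance to a symmetric frame. In class A put $\mathcal Su=u$.

**Parallel transport.** For $v\in\mathbb R^d$ put $P_t=P(k+(1-t)v)$. Solve $\dot U=[\dot P_t,P_t]U$ with $U(0)=1$, and set $T(k,v)=U(1)$. This unitary is continuous in $(k,v)$, maps $\operatorname{Ran}P(k+v)$ onto $\operatorname{Ran}P(k)$, and satisfies $\theta T(k,v)=T(-k,-v)\theta$.

Hence, if $v(k)$ is continuous and odd and $F$ is a continuous symmetric frame defined at the points $k+v(k)$, then
$$k\longmapsto T(k,v(k))\,F(k+v(k))\tag{1}$$
is a continuous symmetric frame.

## 3. Proof of Theorem 1(b)

Let $\Phi$ be a symmetric frame and put $\tau=\sum_{|n|>R}\|\Phi_n\|^2$. Fix $\zeta\in C_c^\infty(\mathbb R^d;[0,1])$ equal to 1 on the unit ball, and set
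$$u(k)=\sum_n\zeta(n/R)\Phi_ne^{in\cdot k}.$$
This is a symmetric trigonometric polynomial. It is the convolution of the bounded function $\Phi$ with a Schwartz kernel at scale $1/R$. Together with Parseval's identity, this gives
$$\|u\|_\infty\le C,\qquad\|\nabla u\|_\infty\le CR,\qquad\int\|u-\Phi\|^2\le C\tau .$$

Let $\sigma(k)$ be the least singular value of $P(k)u(k)$, and let $B=\{\sigma=0\}$. The function $\sigma$ is $C_1R$-Lipschitz for some $C_1\ge1$, and $\sigma\ge1-\|u-\Phi\|$ almost everywhere.

Put $\rho=1/(2C_1R)$. On a ball of radius $\rho$ centred in $B$ we have $\|u-\Phi\|\ge\frac12$ almost everywhere. A maximal disjoint family of such balls therefore has
$$N\le C\tau R^d\tag{2}$$
members. The doubled balls cover $B$.

For $t\in(0,\pi)^d$ let
$$Y(t)=\{k:\ k_i=\pm t_i\text{ for at least }d-\nu\text{ indices }i\}.$$
In the $i$-th coordinate, take an odd increasing homeomorphism of $[-\pi,\pi]$ sending $\pi/2$ to $t_i$. The product of these maps has the form $k\mapsto k+v(k)$, with $v$ continuous, periodic and odd. It sends $Y_\nu$ onto $Y(t)$. By (1), $P$ has no continuous symmetric frame on $Y(t)$.

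Since $\mathcal L(u)$ is such a frame outside $B$, every $Y(t)$ meets $B$. On the other hand, $Y(t)$ meets a given ball of radius $2\rho$ only for a set of $t$ of measure at most $C\rho^{d-\nu}$. Hence
$$\pi^d\le CN\rho^{d-\nu}\le C'\tau R^\nu .\qquad\blacksquare$$

## 4. Proof of Theorem 1(a)

We first build a frame that is singular in codimension $\nu$. We then multiply it by a scalar phase that produces square-root cancellation along the singular set.

### Step 1. A frame with controlled singularities

Let
$$Z=\{k:\ k_i\in\{0,\pi\}\text{ for at least }\nu\text{ indices }i\},\qquad\delta(k)=\operatorname{dist}(k,Z).$$
The set $Z$ is a finite union of flat tori of dimension $d-\nu$, each invariant under $k\mapsto-k$. It contains all fixed points of this involution.

Write $k=k^0+\frac\pi2x$ with $k^0\in(\pi\mathbb Z)^d$ and $x\in[-1,1]^d$. Let $s(k)$ be the $\nu$-th smallest of the numbers $|x_i|$. This function is Lipschitz and comparable to $\delta$. For $k\notin Z$ define
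$$v_i(k)=\frac\pi2\left(\frac{x_i}{\max(s(k),|x_i|)}-x_i\right).$$
The definitions agree on common faces of the cubes, since $v_i=0$ when $|x_i|=1$. The map $v$ is bounded, odd, and locally Lipschitz with constant at most $C/\delta$. At least $d-\nu+1$ indices satisfy $|x_i|\ge s(k)$, so $k+v(k)\in Y_{\nu-1}$.

Apply (1) to a continuous symmetric frame $F$ on $Y_{\nu-1}$. This gives a continuous symmetric frame $\Phi^0$ on $\mathbb T^d\setminus Z$. Since $T$ and $F$ are uniformly continuous on compact sets, there is a small $\kappa>0$ such that
$$|k-k'|\le\kappa\delta(k)\quad\Longrightarrow\quad\|\Phi^0(k)-\Phi^0(k')\|\le\tfrac14 .\tag{3}$$

Take a Whitney cover by balls $Q$ with centres $k_Q$ and radii $r_Q=\kappa\delta(k_Q)<1$. Explicitly, choose a maximal family for which the concentric balls of radii $r_Q/10$ are disjoint. The balls of radii $r_Q/2$ then cover $\mathbb T^d\setminus Z$. Comparing volumes gives two further facts:

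- each set $Q\cup(-Q)$ meets boundedly many others, all with comparable radii;
- at most $Cr^{\nu-d}$ balls have $r/2<r_Q\le r$.

Also $Q\cap(-Q)=\emptyset$, since otherwise $k_Q$ would lie within $r_Q$ of a fixed point.

Choose $\chi_Q\in C_c^\infty(Q;[0,1])$ equal to 1 on the ball of half the radius, with $|\partial^\alpha\chi_Q|\le C_\alpha r_Q^{-|\alpha|}$. Put
$$u=\sum_Q\chi_Q\Phi^0(k_Q)\Big/\sum_Q\chi_Q .$$
By (3), $\|\mathcal Su-\Phi^0\|\le\frac14$. Therefore $\Phi^1=\mathcal L(\mathcal Su)$ is a symmetric frame on $\mathbb T^d\setminus Z$, and
$$\|\partial^\alpha\Phi^1\|\le C_\alpha\delta^{-|\alpha|}\qquad\text{for all }\alpha .$$

### Step 2. A phase that can be chosen by linear steps

Put $\varphi_Q(k)=\frac\pi2\big(\chi_Q(k)-\chi_Q(-k)\big)$. For signs $\varepsilon_Q=\pm1$ define
$$g=\exp\Big(i\sum_Q\varepsilon_Q\varphi_Q\Big),\qquad\Phi=g\,\Phi^1 .$$
Since $g(-k)=\overline{g(k)}$, this is a symmetric frame for every choice of signs.

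Assign colours $\operatorname{col}Q\in\{1,\dots,J\}$ so that the sets $Q\cup(-Q)$ of any one colour are disjoint. Define
$$g_Q=i\sin\varphi_Q\prod_{\operatorname{col}Q'<\operatorname{col}Q}e^{i\varepsilon_{Q'}\varphi_{Q'}}\prod_{\operatorname{col}Q'>\operatorname{col}Q}\cos\varphi_{Q'} .$$
We claim that
$$g=\sum_Q\varepsilon_Q\,g_Q\qquad\text{on }\mathbb T^d\setminus Z.\tag{4}$$
To see this, let
$$G_l=\prod_{\operatorname{col}Q\le l}e^{i\varepsilon_Q\varphi_Q}\prod_{\operatorname{col}Q>l}\cos\varphi_Q .$$
Then $G_J=g$. Also $G_0=0$, because at each point some $\varphi_Q$ equals $\pi/2$. At each point at most one $\varphi_Q$ of colour $l$ is nonzero, so $G_l-G_{l-1}=\sum_{\operatorname{col}Q=l}\varepsilon_Qg_Q$. Summing over $l$ proves (4).

Thus $\Phi=\sum\varepsilon_Qu_Q$ with $u_Q=g_Q\Phi^1$, and the series converges absolutely in $L^1$. The function $u_Q$ is supported in $Q\cup(-Q)$ and *depends only on signs of earlier colours*. Uniformly in those signs, $\|\partial^\alpha u_Q\|\le C_\alpha r_Q^{-|\alpha|}$. Integration by parts gives
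$$\|\hat u_Q(n)\|\le Cr_Q^d(1+r_Q|n|)^{-d-2}.\tag{5}$$

### Step 3. A balancing lemma

We use the partial colouring lemma of Lovett and Meka [LM].

> Let $a_1,\dots,a_p\in\mathbb R^N$ and $x^0\in[-1,1]^N$. Let $b_i\ge0$ satisfy $\sum_ie^{-b_i^2/16}\le N/16$. Then there is $x\in[-1,1]^N$, with at least $N/2$ coordinates equal to $\pm1$, such that $|\langle a_i,x-x^0\rangle|\le b_i\|a_i\|_2$ for all $i$.

In [LM] these coordinates are within an arbitrarily small tolerance of $\pm1$. The form above follows by compactness.

**Lemma 5.** Let $(a_i)$ be a countable family in $[-1,1]^N$. Let $M\ge N$ and $\lambda_i\ge1$ satisfy $\sum_ie^{-\lambda_i^2}\le M$. Then some $\varepsilon\in\{\pm1\}^N$ satisfies $|\langle a_i,\varepsilon\rangle|\le C_0\lambda_i\sqrt M$ for all $i$, where $C_0$ is absolute.

*Proof.* Since there are finitely many sign vectors, it suffices to treat finite families. Start at $x^0=0$, and apply the partial colouring lemma repeatedly to the coordinates not yet equal to $\pm1$.

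At stage $t\ge0$ there are $N_t\le2^{-t}M$ such coordinates. The thresholds $b_i=4\lambda_i+4\sqrt{\log(16M/N_t)}$ are admissible. The $i$-th inner product therefore changes by at most
$$8\lambda_i\sqrt{N_t\log(16M/N_t)}\le8\lambda_i\sqrt{2^{-t}M\log 2^{t+4}} .$$
Sum over $t$. $\blacksquare$

### Step 4. Choosing the signs

By compactness there is a finite-rank orthogonal projection $\Pi$ with $\|(1-\Pi)P(k)\|\le\frac12$ for all $k$. Every frame satisfies
$$\Phi=(P\Pi P+1-P)^{-1}P\cdot\Pi\Phi .$$
The first factor is smooth, so multiplication by it preserves power decay of Fourier coefficients. It therefore suffices to estimate the finite matrix $\Pi\Phi$.

We choose the signs one colour at a time, in increasing order. When a colour is treated, its functions $u_Q$ are already determined. Divide its balls into groups according to

- the dyadic number $r$ with $r/2<r_Q\le r$, and
- a choice of nearest torus $Z'\subset Z$ to $k_Q$.

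For each group we shall find signs such that $U=\sum\varepsilon_Q\Pi u_Q$, summed over the group, satisfies
$$\|\hat U(n)\|\le Cr^{(d+\nu)/2}(1+r|n|)^{-d-1}\qquad(n\in\mathbb Z^d).\tag{6}$$

After permuting and translating coordinates, we have $k=(k',k'')\in\mathbb T^{d-\nu}\times\mathbb T^\nu$ and $Z'=\{k''=0\}$. Then $U$ is supported in $|k''|\le Ar$, where $A=1+1/\kappa$. Put $q=\lfloor\pi/(2Ar)\rfloor$. Only finitely many groups have $q=0$, and for those (6) holds with any signs. For the others, $q$ is comparable to $1/r$.

First consider frequencies in the sublattice $\Gamma=\mathbb Z^{d-\nu}\times q\mathbb Z^\nu$. For each $n\in\Gamma$, take the real and imaginary parts of each matrix entry of $(\Pi\hat u_Q(n))_Q$. Divided by $Cr^d(1+r|n|)^{-d-2}$, these are vectors with entries in $[-1,1]$, by (5). Give each of them the parameter $\lambda=1+r|n|$.

Both the number of balls in the group and $\sum_{n\in\Gamma}e^{-(1+r|n|)^2}$ are at most $Cr^{\nu-d}$. Lemma 5, with $M=C'r^{\nu-d}$, gives (6) for all $n\in\Gamma$.

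The other frequencies follow by sampling. Fix $\psi\in C_c^\infty((-\pi,\pi)^\nu)$ equal to 1 on $[-\pi/2,\pi/2]^\nu$. The support condition gives
$$U(k)=\psi(qk'')\sum_{a\in(\mathbb Z/q\mathbb Z)^\nu}U(k',k''+2\pi a/q)\qquad(k''\in[-\pi,\pi]^\nu).$$
With $\hat\psi(\xi)=(2\pi)^{-\nu}\int\psi(x)e^{-i\xi\cdot x}dx$, this becomes
$$\hat U(n',n'')=\sum_{l\in\mathbb Z^\nu}\hat U(n',ql)\,\hat\psi(n''/q-l).$$
The function $\hat\psi$ decays rapidly, and
$$1+r|n|\le C\big(1+r|(n',ql)|\big)\big(1+|n''/q-l|\big).$$
Hence (6) holds for all $n$.

There are boundedly many groups at each scale, and $0<(d+\nu)/2<d+1$. Therefore
$$\|\Pi\Phi_n\|\le C\sum_{t\ge0}2^{-t(d+\nu)/2}(1+2^{-t}|n|)^{-d-1}\le C'(1+|n|)^{-(d+\nu)/2}.\qquad\blacksquare$$

## 5. Proof of Theorem 2

In class A, all involutions in this section are to be ignored.

### Part (a)

The rank-one family $\bigwedge^mP$ is symmetric under $\bigwedge^m\theta$. This antiunitary has square $+1$, because $m$ is even in class AII. A rank-one family in class AI has a continuous symmetric frame in every dimension ([N]; see also [CM, §2]). Call it $s(k)$. In class A, $s$ exists because $c_1=0$.

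Fix a unit vector $z\in\bigwedge^m\mathbb C^m$ invariant under $\bigwedge^m\vartheta$. The frames $\Phi$ at $k$ with $(\bigwedge^m\Phi)z=s(k)$ form a fibre bundle with fibre $SU(m)$. The involution $\Phi\mapsto\theta\Phi\vartheta^{-1}$ acts on this bundle and covers $k\mapsto-k$.

For $q<d$ the action on $Y_q$ is free, so the bundle descends to the $q$-dimensional complex $Y_q/\pm$. Since $SU(m)$ is 2-connected, there is a section when $q\le3$. It lifts to a continuous symmetric frame on $Y_q$. Thus $\nu\ge\min(d,4)$.

### Part (b)

We first treat classes AI and AII. We use these standard facts about Real K-theory [At, Du].

1. Stable classes of symmetric bundles over a compact space with involution $X$ form the group $KR^p(X)$, with $p=0$ in class AI and $p=-4$ in class AII.
2. $KR^*(X\times\mathbb T^1)$ is free over $KR^*(X)$ on $1$ and a class $\beta\in KR^{-1}(\mathbb T^1)$ that vanishes at $k=0$. This is $(1,1)$-periodicity.
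3. $KR^t(\mathrm{pt})=KO^t$ is $\mathbb Z$ for $t\equiv0\pmod 4$, is $\mathbb Z_2$ for $t\equiv-1,-2\pmod 8$, and is zero otherwise. Up to periodicity, the two $\mathbb Z_2$ groups are generated by $\eta\in KO^{-1}$ and by $\eta^2$.
4. For the sphere $S^r$ with the antipodal involution, the kernel of $KO^*\to KR^*(S^r)$ is $\eta^{r+1}KO^*$ [At, §3].

Let $x=[\operatorname{Ran}P]-[\mathbb C^m]\in KR^p(\mathbb T^d)$.

*Cancellation.* Let $X$ be some $\mathbb T^I$ or $Y_q$. We claim that a continuous symmetric frame exists on $X$ exactly when $x|_X=0$. One direction is clear.

If $x|_X=0$, there is a symmetric unitary isomorphism $\operatorname{Ran}P\oplus\mathbb C^N\cong\mathbb C^{m+N}$ over $X$ for some $N$. So $\operatorname{Ran}P$ is the orthogonal complement of an equivariant family of isometries $\mathbb C^N\to\mathbb C^{m+N}$. The space of these isometries, $U(m+N)/U(m)$, is $2m$-connected. Its fixed set is a connected real or quaternionic Stiefel manifold.

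The space $X$ has dimension at most $2m$ and has a cell structure whose positive-dimensional cells are permuted freely. Working cell by cell, we can therefore deform the family equivariantly to a constant. Its orthogonal complement is then equivariantly trivial, as claimed.

*Expansion.* By fact 2,
$$x=\sum_Ia_I\beta_I,\qquad\beta_I=\prod_{i\in I}\beta_i,\quad a_I\in KO^{p+|I|}.$$
Restriction to $\mathbb T^I$ retains the terms indexed by subsets of $I$. Hence $j=\min\{|I|:a_I\ne0\}$.

Put $r_I=4\lceil|I|/4\rceil-|I|$. By fact 3, a nonzero $a_I$ is divisible by $\eta^{r_I}$ but not by $\eta^{r_I+1}$.

*Lower bound.* Let $q<\min(d,4\lceil j/4\rceil)$. Triangulate $Y_q/\pm$. It is covered by $q+1$ closed sets, each a disjoint union of contractible polyhedra. Indeed, for each $i\le q$ one takes the closed stars, in the second barycentric subdivision, of the barycentres of the $i$-simplices.

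Over each of these sets the double cover is trivial. So $KR^{-1}$ of its preimage is a sum of copies of $K^{-1}(\mathrm{pt})=0$. By the relative cup product, any product of $q+1$ classes of degree $-1$ vanishes on $Y_q$.

Each nonzero $a_I\beta_I$ is divisible by a product of $|I|+r_I\ge q+1$ such classes. Hence $x|_{Y_q}=0$ and $\nu>q$.

*Upper bound.* We know that $\nu\le d$. Suppose $q=4\lceil j/4\rceil<d$. Choose $I$ with $|I|=j$ and $a_I\ne0$. Let
$$f:\mathbb T^I\times S^{r_I}\to\mathbb T^d$$
be projection followed by inclusion. By facts 2 and 4, $f^*x=a_I\beta_I\ne0$.

The domain is a free $\mathbb Z_2$-complex of dimension $q$, and the pair $(\mathbb T^d,Y_q)$ is $q$-connected. So $f$ is equivariantly homotopic to a map into $Y_q$. Thus $x|_{Y_q}\ne0$ and $\nu\le q$.

*Class A.* Use complex K-theory, put $r_I=0$, and omit the sphere. The same argument gives $\nu=j$. The Chern character sends the $\beta_I$ to the standard basis of the torsion-free ring $H^*(\mathbb T^d;\mathbb Z)$. So $j$ is the degree of the first nonzero component of $\operatorname{ch}x$, which is also the degree of the first nonzero Chern class. $\blacksquare$

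## 6. Proof of Theorem 3

### 6.1 Algebras on convex sets

We use formal series $f=\sum f_ne^{in\cdot k}$ whose coefficients are bounded operators between the spaces $\mathbb C^m$ and $\mathcal H$. In classes AI and AII, all coefficients are required to intertwine the antiunitaries. Products, adjoints, inverses, real Fourier multipliers and real power series preserve this requirement. Symmetry is therefore automatic throughout this section.

For a compact convex $K\subset\mathbb R^d$ put
$$h_K(n)=\max_{y\in K}y\cdot n,\qquad\|f\|_K=\sum_n\|f_n\|e^{h_K(n)},\qquad W(K)=\{f:\|f\|_K<\infty\}.$$
These norms are complete, submultiplicative and increasing in $K$. The adjoint, defined by $(f^*)_n=(f_{-n})^*$, maps $W(K)$ isometrically onto $W(-K)$.

A *trivialization on $K$* is a pair $(\Psi,\Lambda)$ in $W(K)$ with $\Lambda\Psi=1$ and $\Psi\Lambda=P$.

**Lemma 6 (gluing).** Let $A,B,D$ be compact convex sets with $h_D=\min(h_A,h_B)$. Let $(\Psi_A,\Lambda_A)$ and $(\Psi_B,\Lambda_B)$ be trivializations on $A$ and $B$. Suppose that $g=\Lambda_A\Psi_B$ is joined to $1$ by a path of invertible elements of $W(D)$. Then one can construct a trivialization $(\Psi,\Lambda)$ on $\operatorname{conv}(A\cup B)$ with $\|\Psi-\Psi_A\|_A$ arbitrarily small.

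*Proof.* Subdividing the path writes $g$ as a finite product of exponentials in $W(D)$, as with the multi-step logarithms of [CM]. Replace each exponent by a Fourier truncation. The resulting product $E$ is invertible in every $W(K)$, and $gE^{-1}=1+u$ with $\|u\|_D<\frac12$ as small as we wish.

Let $\Pi$ retain the coefficients with $h_A(n)\le h_B(n)$. Then
$$\|\Pi f\|_A\le\|f\|_D,\qquad\|(1-\Pi)f\|_B\le\|f\|_D .$$
Solve $y=-(1-\Pi)(u+uy)$ by contraction in $W(D)$, and put $x=\Pi(u+uy)$. Then
$$(1+u)(1+y)=1+x,\qquad\|x\|_A,\ \|y\|_B\le\frac{\|u\|_D}{1-\|u\|_D}<1 .$$
So $a=1+x$ is invertible in $W(A)$, $b=E^{-1}(1+y)$ is invertible in $W(B)$, and $gb=a$.

It follows that $\Psi_Aa=\Psi_Bb$ and $a^{-1}\Lambda_A=b^{-1}\Lambda_B$. These two series lie in $W(A)\cap W(B)=W(\operatorname{conv}(A\cup B))$ and form the required trivialization. $\blacksquare$

**Lemma 7 (extension).** Let $K=-K$ be compact and convex, let $p\in\mathbb R^d$, and put $K'=\operatorname{conv}(K\cup\{p,-p\})$. Suppose $P\in W(L)$ with $K'\subset\operatorname{int}L$. From a frame $\Phi\in W(K)$ one can construct a frame $\Phi'\in W(K')$ with $\|\Phi'-\Phi\|_K$ arbitrarily small.

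*Proof.* For $0\le s\le t\le1$ put
$$K_t=(1-t)K+tp,\qquad K_{s,t}=\operatorname{conv}(K_s\cup K_t),\qquad K_+=K_{0,1}.$$
We first extend $\Phi$ approximately to $K_+$, giving up orthonormality. We then restore orthonormality, which also yields the extension to $-K_+$.

*Start.* Let $F$ be a Fourier truncation of $\Phi$ so accurate that $\|PF-\Phi\|_K$ is small and $\|F^*PF-1\|_K<1$. By dominated convergence, the last inequality persists on $K_{0,t_0}$ for some $t_0>0$. Then
$$\big(PF,\ (F^*PF)^{-1}F^*P\big)$$
is a trivialization on $K_{0,t_0}$. Indeed, the required identities hold for real $k$ because $P(k)$ has rank $m$, and hence they hold coefficientwise.

*Advance by steps of fixed length.* Define $(f^\sigma)_n=e^{-\sigma p\cdot n}f_n$. This operation is multiplicative, and $\|f^\sigma\|_{A+\sigma p}=\|f\|_A$. Since $K'\subset\operatorname{int}L$, the map $\sigma\mapsto P^\sigma\in W(K')$ is continuous near $0$. So there is $\sigma_0\in(0,t_0]$ such that
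$$R_\sigma=PP^\sigma+(1-P)(1-P^\sigma),\qquad0\le\sigma\le\sigma_0,$$
is a path of invertible elements of $W(K')$. It satisfies $R_0=1$ and $R_\sigma P^\sigma=PR_\sigma$.

Suppose $(\Psi,\Lambda)$ is a trivialization on $A=K_{0,t}$, where $t_0\le t<1$. Put
$$\sigma_1=\min(\sigma_0,1-t),\qquad B=K_{t,t+\sigma_1},\qquad D=K_t .$$
Since $h_{K_s}(n)$ is affine in $s$, we have $h_D=\min(h_A,h_B)$. Since $0\in K$, we have $K_{s+\sigma}\subset K_s+\sigma p$. Therefore $B\subset A+\sigma_1p$, and $D\subset A+\sigma p$ for $0\le\sigma\le\sigma_1$.

The pairs $(R_\sigma\Psi^\sigma,\Lambda^\sigma R_\sigma^{-1})$ are thus trivializations on $D$. They depend continuously on $\sigma$, by dominated convergence. The pair with $\sigma=\sigma_1$ is a trivialization on $B$.

The path $\sigma\mapsto\Lambda R_\sigma\Psi^\sigma$ verifies the hypothesis of Lemma 6, which gives a trivialization on $K_{0,t+\sigma_1}$. After finitely many steps we obtain a trivialization $(\Psi,\Lambda)$ on $K_+$, with $\|\Psi-\Phi\|_K$ as small as we wish.

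*Restore orthonormality.* In $W(K)$ write $\Psi^*\Psi=1+u$. Here $u=u^*$, and $\rho=\|u\|_K\le\frac1{10}$ is as small as we wish.

Let $\Pi_-$ multiply the $n$-th coefficient by $1$, $\frac12$ or $0$ according as $p\cdot n$ is negative, zero or positive. If $f=f^*$, then $\Pi_-f+(\Pi_-f)^*=f$. Since $h_{K_+}(n)=\max(h_K(n),p\cdot n)$ and $h_K\ge0$, we also have $\|\Pi_-f\|_{K_+}\le\|f\|_K$.

The map
$$x\longmapsto-\Pi_-\big(u+x^*u+ux+x^*(1+u)x\big)$$
preserves the ball $\|x\|_K\le2\rho$. Its Lipschitz constant there is at most $2\rho+4\rho(1+\rho)<1$. Its fixed point satisfies
$$\|x\|_{K_+}\le2\rho,\qquad(1+x)^*(1+u)(1+x)=1 .$$
Put $\Phi'=\Psi(1+x)$ and $\Lambda'=(1+x)^{-1}\Lambda$. This is a trivialization on $K_+$ with $\Phi'^*\Phi'=1$, and $\Phi'$ is close to $\Phi$ in $W(K)$. Finally,
$$\Phi'^*=\Phi'^*P=\Phi'^*\Phi'\Lambda'=\Lambda'\in W(K_+).$$
So $\Phi'$ is a frame, and it belongs to $W(K_+)\cap W(-K_+)=W(K')$. $\blacksquare$

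### 6.2 Proof of Theorem 3(a)

By shifting contours, $P\in W(L)$ for every compact convex $L\subset\Omega$. Apply $\mathcal L$ to a sufficiently accurate Fejér mean of the given continuous symmetric frame. This gives a smooth frame $\Phi^{(0)}\in W(\{0\})$.

Choose a dense sequence $p_1,p_2,\dots$ in $\Omega$, and put $K^{(l)}=\operatorname{conv}\{0,\pm p_1,\dots,\pm p_l\}$. Lemma 7 gives frames $\Phi^{(l)}\in W(K^{(l)})$ with
$$\|\Phi^{(l+1)}-\Phi^{(l)}\|_{K^{(l)}}\le2^{-l}.$$
They converge to a symmetric frame lying in every $W(K^{(l)})$. Every compact subset of $\Omega$ lies in some $K^{(l)}$, so the limit is holomorphic on the whole tube. $\blacksquare$

### 6.3 Proof of Theorem 3(b)

Let $\ell^1_w$ be the space of series with $\|f\|_w=\sum w(n)\|f_n\|<\infty$. This norm is submultiplicative and invariant under adjoints.

Put $\omega=\log w$, so that $\omega(n)\le C|n|$. By subadditivity, $h(n)=\lim_l\omega(ln)/l$ exists, is at most $\omega(n)$, and extends to a seminorm on $\mathbb R^d$. So $h=h_K$ for some compact convex $K=-K$.

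Given $\epsilon>0$, choose finitely many nonzero lattice vectors $v_i$ whose directions are $\epsilon$-dense. Replace them by multiples so that $\omega(v_i)\le h(v_i)+\epsilon|v_i|$. Every $n$ can be written as $lv_i+n'$, with $l\ge0$ an integer and $|n'|\le\epsilon|n|+C_\epsilon$. Subadditivity gives $\omega(n)\le h(n)+C\epsilon|n|+C'_\epsilon$. Hence
$$W(L)\subset\ell^1_w\subset W(K)\qquad\text{whenever }K\subset\operatorname{int}L.\tag{7}$$

Let $S$ be the truncation of $2P-1$ to $|n|\le N$. For large $N$ we have $\|S^2-1\|_K\le\|S^2-1\|_w<1$. Using the binomial series, define
$$P'=\tfrac12\big(1+S(S^2)^{-1/2}\big).$$
Then $P'\to P$ in $\ell^1_w$ as $N\to\infty$. For large $N$, $P'$ is therefore a symmetric family of orthogonal projections of rank $m$. The Kato–Nagy unitary
$$V=\big(PP'+(1-P)(1-P')\big)\big(1-(P-P')^2\big)^{-1/2}$$
belongs to $\ell^1_w$ and satisfies $VP'=PV$. In particular, $V^*$ carries the given continuous symmetric frame to one for $P'$.

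Since $S^2-1$ is a trigonometric polynomial, $\|S^2-1\|_L<1$ for some compact convex neighbourhood $L=-L$ of $K$. Thus $P'\in W(L)$. Part (a) with $\Omega=\operatorname{int}L$, together with (7), gives a symmetric frame $\Phi'\in\ell^1_w$ for $P'$. Then $V\Phi'$ is the required frame for $P$. $\blacksquare$

## 7. Proof of Theorem 4

Fix a Riemannian metric on the manifold, and realize $E$ as $\operatorname{Ran}P$ for a smooth matrix-valued projection $P$. Multiplication by smooth matrices preserves the decay in question. So we may treat frames as matrix-valued functions.

**The exponent is at most $(d+\nu)/2$.** Suppose a frame $\Phi$ has decay exponent $\alpha>(d+\nu)/2$. Take a finite partition of unity $\chi_a$ subordinate to charts, and cutoffs $\tilde\chi_a$ in those charts equal to 1 on $\operatorname{supp}\chi_a$. With $\zeta$ as in Section 3, put
$$u=\sum_a\tilde\chi_a\,\zeta(-i\nabla/R)(\chi_a\Phi).$$
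Then $\|u\|_\infty\le C$, $\|\nabla u\|_\infty\le CR$ and $\int\|u-\Phi\|^2=o(R^{-\nu})$. As in (2), the set $B$ where $Pu$ is not injective is covered by $o(R^{d-\nu})$ balls of radius $C/R$.

Choose finitely many vector fields spanning every tangent space. Let $f_t$ be the composition of their flows at times $t_i$, with $t$ in a small fixed ball. The maps $t\mapsto f_t(y)$ are submersions, uniformly in $y$. So $f_t(y)$ lies in a given ball of radius $C/R$ only for a set of $t$ of measure $O(R^{-d})$.

The $\nu$-skeleton $Y$ is covered by $O(R^\nu)$ balls of radius $1/R$. Hence $f_t(Y)$ meets $B$ only for a set of $t$ of measure $o(1)$. For large $R$, $\mathcal L(u)$ therefore trivializes $E$ over some $f_t(Y)$. Since $f_t$ is isotopic to the identity, $E$ is trivial over $Y$, a contradiction.

**Construction.** Let $Z$ be the subcomplex of the barycentric subdivision spanned by the barycentres of simplices of dimension at least $\nu$. It has dimension $d-\nu$.

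Let $s(k)$ be the sum of the barycentric coordinates of $k$ at vertices outside $Z$. It is comparable to $\delta=\operatorname{dist}(\cdot,Z)$. For $k\notin Z$, keep only those coordinates and divide them by $s(k)$. This gives a point $y(k)$ of the $(\nu-1)$-skeleton. The map $y$ is locally Lipschitz with constant at most $C/\delta$.

On the compact set of pairs $(k,y)$ lying in a common closed simplex, the two projections are homotopic. So there is a continuous family of unitaries $T(k,y):E_y\to E_k$. If $F$ is a continuous frame on the $(\nu-1)$-skeleton, then $\Phi^0(k)=T(k,y(k))F(y(k))$ satisfies (3).

The rest of Steps 1 and 2 of Section 4 now applies, with the involution omitted and $\varphi_Q=\frac\pi2\chi_Q$. We obtain frames
$$\Phi=\sum_{r\text{ dyadic}}U_r,\qquad U_r=\sum_{r/2<r_Q\le r}\varepsilon_Qu_Q ,$$
where the $U_r$ are uniformly bounded. Choose the signs independently and uniformly at random.

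Fix finitely many coordinate cubes $[-1,1]^d$ whose interiors cover the manifold. Fix a small $\eta>0$. For a test function $|G|\le1$ on one of these cubes, apply Hoeffding's inequality to each colour, conditionally on the earlier colours. There are $O(r^{\nu-d})$ terms of size $O(r^d)$, so
$$\Big\|\int U_rG\,dx\Big\|\le r^{(d+\nu)/2-\eta}\tag{8}$$
fails with probability at most $C\exp(-cr^{-2\eta})$.

Choose an integer $L$ with $\eta(L+1)\ge d+2$. Use the test functions $G=1_D\,x^\gamma e^{ib(x)}$, where

- $D$ belongs to a partition of the coordinate cube into cubes of side comparable to $r^\eta$;
- $|\gamma|\le L$;
- $b$ is a polynomial of degree at most $L$ with coefficients in $r^d\mathbb Z\cap[-r^{-3},r^{-3}]$.

Their number is polynomial in $1/r$. By Borel–Cantelli, almost surely (8) holds for all of them once $r$ is small. Fix signs with this property for every $\eta$ in a sequence tending to $0$.

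In an arbitrary chart, $\widehat{\chi\Phi}(\xi)$ is a finite sum of integrals $\int\Phi\,a\,e^{-i\xi\cdot f}dx$ over the fixed cubes. Here $a$ and $f$ are smooth, $a$ is supported in the interior of the cube, and the differential of $f$ is invertible on $\operatorname{supp}a$. Let $|\xi|$ be large.

The scales $r\ge|\xi|^{\eta-1}$ contribute $O(|\xi|^{-N})$ for every $N$, by integration by parts on each ball.

For the remaining scales, $|\xi|\le r^{-2}$. On each cube $D$, replace $a$ and $-\xi\cdot f$ by their Taylor polynomials of degree $L$. Round the coefficients of the latter to $r^d\mathbb Z$; they are $O(r^{-2})$, so the result is an allowed polynomial $b$. These replacements change the integrand by $O(r^d)$. Summing (8) over the $O(r^{-\eta d})$ cubes gives
$$\Big\|\int U_r\,a\,e^{-i\xi\cdot f}dx\Big\|\le Cr^{(d+\nu)/2-\eta(d+1)}.$$
Sum over dyadic $r<|\xi|^{\eta-1}$ and let $\eta\to0$. This gives every exponent $\alpha<(d+\nu)/2$. $\blacksquare$
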